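\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{quest}[theo]{Question}

\newcommand{\D}{\mathrm{D}}
\newcommand{\DB}{\mathrm{D^b}}
\newcommand{\DQ}{\mathrm{D_{qc}}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
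\newcommand{\ot}{\otimes}

\title{\sc Categorical resolutions of symmetric products in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that all symmetric products of a smooth projective variety admit smooth and proper categorical resolutions of singularities, whatever the characteristic of the ground field. For surfaces, these are non-commutative crepant resolutions.
\end{abstract}

\section{Introduction}

Except in section 2, the letter $k$ stands for a field of characteristic $p>0$. Varieties are geometrically integral. Given a scheme $X$ of finite type over $k$, we write $\Perf(X)\subset\DB(X)\subset\DQ(X)$ for the categories of perfect, of bounded coherent and of quasi-coherent complexes. Given a DG algebra $A$, we write $\Perf(A)\subset\D(A)$ for the categories of perfect and of arbitrary right modules. They are all seen as $k$-linear stable $\infty$-categories, and the functors between them are derived.

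\subsection{Categorical resolutions in positive characteristic}

A DG algebra $A$ is \emph{proper} if it is a perfect complex over $k$, and \emph{smooth} if it is a perfect module over $A^e=A^{\mathrm{op}}\ot A$. Following Bondal and Orlov \cite{BO}, Van den Bergh \cite{VdB} and Kuznetsov \cite{Kuz}, one may try to resolve a singular variety by such non-commutative objects.

\begin{defi}
A \emph{categorical resolution} of a projective scheme $X$ is a fully faithful functor
\[ \Perf(X)\hookrightarrow\Perf(A), \]
where $A$ is a smooth and proper DG algebra.

A \emph{non-commutative resolution} of a normal variety $X$ is a sheaf of algebras $\cEnd(\cM)$ which locally has finite global dimension, with $\cM\neq0$ a reflexive coherent sheaf. It is \emph{crepant} if $X$ is Gorenstein and $\cEnd(\cM)$ is a maximal Cohen--Macaulay $\OO_X$-module.
\end{defi}

The difficulty is to have smoothness and properness together. Indeed $\Perf(X)$ is always proper and, over a perfect field, $\DB(X)$ is always smooth \cite{Lun}. In characteristic zero, Kuznetsov and Lunts \cite{KL} proved that categorical resolutions always exist. Their construction rests on Hironaka's theorem, which leaves the following:

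\begin{quest}\label{q}
Which projective varieties have a categorical resolution in characteristic $p$?
\end{quest}

Geometric resolutions are known up to dimension three \cite{CP}. (A general resolution theorem is announced in the preprint \cite{Tian}; we make no use of it.) According to de Jong \cite{dJ}, every variety over an algebraically closed field is, up to a purely inseparable alteration, the quotient of a smooth variety by a finite group $G$. Quotients are thus the basic test for Question \ref{q}. If $p$ does not divide the order of $G$, the equivariant derived category is a categorical resolution. If an element of order $p$ has a fixed point, this breaks down: the equivariant derived category is not proper, and the skew group algebra has infinite global dimension.

The most familiar quotients of the second kind are the symmetric products
\[ \Sym^nY=Y^n/\SG_n,\qquad n\geq p, \]
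of a smooth variety $Y$. The Hilbert scheme resolves them when $\dim Y\leq2$ \cite{Fog} or $n\leq 3$, and is singular otherwise. They need not be Cohen--Macaulay, as $\Sym^2\mathbb{A}^3$ shows in characteristic $2$ \cite{ES}.

\subsection{Main results and relation with earlier work}

We answer Question \ref{q} for all symmetric products of smooth projective varieties, and for some other permutation quotients. The question for arbitrary varieties is not settled here.

\begin{theo}\label{main}
Let $G$ be the group $\SG_n$, or a subgroup of $\SG_n$ whose Sylow $p$-subgroups are cyclic. Let $X$ be a projective scheme which has a categorical resolution, for instance a smooth one. Then $X^n/G$ has a categorical resolution.
\end{theo}

There is no condition relating $p$, $n$ and $\dim X$. Since $X$ may be singular, the theorem can be iterated:

\begin{cor}\label{sylow}
If $X$ is as above and $P$ is a Sylow $p$-subgroup of $\SG_n$, then $X^n/P$ has a categorical resolution.
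\end{cor}

When we start from a smooth variety, the resolution is birational and is given by an explicit sheaf of ordinary algebras. For a partition $\lambda$ of $n$, let $\SG_\lambda\subset\SG_n$ be the Young subgroup and $q_\lambda:Y^n/\SG_\lambda\to\Sym^nY$ the projection.

\begin{theo}\label{ncr}
Let $Y$ be a smooth quasi-projective variety of dimension $d\geq2$ and let $G$ be as in Theorem \ref{main}.
\begin{enumerate}
\item The variety $Y^n/G$ has a non-commutative resolution $\cS=\cEnd(\cM)$. If $Y$ is projective, then $\DB(\mathrm{coh}\,\cS)$ is a categorical resolution of $Y^n/G$.
\item For $G=\SG_n$, one can take
\[ \cM=\bigoplus_{\lambda\vdash n}q_{\lambda*}\OO_{Y^n/\SG_\lambda}. \]
The global dimension of $\cS$ is then equal to $nd=\dim\Sym^nY$.
\item If moreover $d=2$, this resolution is crepant.
\end{enumerate}
\end{theo}

Both theorems come from an operation $A\mapsto S(A)$ on DG algebras which preserves smoothness and properness (Theorem \ref{perm}). For $G=\SG_n$ it is defined over any commutative ring, and it stands in for the wreath product $A^{\ot n}\rtimes\SG_n$. The latter gives the symmetric powers of categories studied by Ganter and Kapranov \cite{GK} in characteristic zero, but it does not preserve smoothness when $p\leq n$.

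\bigskip

Several ingredients have appeared before. If $A$ is an ordinary algebra and $G=\SG_n$, then $S(A)$ is Morita equivalent to the generalized Schur algebra $(M_n(A)^{\ot n})^{\SG_n}$ of Evseev and Kleshchev \cite{EK}. The closest results I know of are the finiteness of its global dimension for $A=k$ (Akin--Buchsbaum \cite{AB}, Donkin \cite{Don}), the work of Cui \cite{Cui} on affine Schur algebras, which correspond to $A=k[t^{\pm1}]$, and that of Kleshchev and Muth \cite{KM} on quasi-hereditary $A$. To treat projective schemes, we need DG algebras with cohomology in positive degrees. For this we combine Krause's tensor product of strict polynomial functors \cite{Kra} with the method by which Bachmann and Hoyois \cite{BH} construct norm functors. Our functor $N$ is a linear analogue of the norm of Hill, Hopkins and Ravenel \cite{HHR}. Finally, crepancy for surfaces relies on a theorem of Blum-Smith and Marques \cite{BM}.

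\section{Tensor powers of DG algebras}

In this section $k$ is any commutative ring and $G$ is a subgroup of $\SG_n$. It acts on $V^{\ot n}$ by permuting the factors. We refer to \cite{HA} for algebras and modules in a symmetric monoidal $\infty$-category.

\subsection{A substitute for the category of representations}

For a $kG$-module $M$, let $\add(M)$ be the category of direct summands of finite sums of copies of $M$.

\begin{defi}\label{adm}
A $kG$-module $M$, free of finite rank over $k$, is \emph{admissible} if:
\begin{itemize}
\item[(i)] the trivial module $k$ is a direct summand of $M$, and $(k^r)^{\ot n}\in\add(M)$ for all $r$,
\item[(ii)] $M^\vee$ and $M\ot M$ belong to $\add(M)$,
\item[(iii)] the algebra $E=\End_{kG}(M)$ is smooth, and free of finite rank over $k$.
\end{itemize}
\end{defi}

\begin{lem}\label{examples}
\begin{enumerate}
\item For $G=\SG_n$, the module $M=\bigoplus_{\lambda\vdash n}k[\SG_n/\SG_\lambda]$ is admissible.
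\item If $k$ is a field of characteristic $p$ and $G$ has cyclic Sylow $p$-subgroups, there exists an admissible module.
\end{enumerate}
\end{lem}

\begin{proof}
1. The modules $(k^r)^{\ot n}$, $M^\vee$ and $M\ot M$ are permutation modules whose stabilizers are conjugate to Young subgroups. This gives (i) and (ii).

The algebra $E$ has a basis indexed by double cosets, and $E=E_{\mathbb{Z}}\ot k$. So we may assume $k=\mathbb{Z}$. We have $\add(M)=\add((k^n)^{\ot n})$. Hence, for every prime $\ell$, the algebra $E\ot\mathbb{F}_\ell$ is Morita equivalent to the Schur algebra $S(n,n)$ over $\mathbb{F}_\ell$, which has finite global dimension \cite{AB,Don}. The field $\mathbb{F}_\ell$ being perfect, $E\ot\mathbb{F}_\ell$ is smooth. By Nakayama's lemma, the $E^e$-module $E$ has finite projective dimension after localization at any prime. As $\mathrm{Spec}\,\mathbb{Z}$ is noetherian, it has finite projective dimension.

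2. By Higman's theorem \cite{Hig}, there are finitely many indecomposable finite-dimensional $\mathbb{F}_pG$-modules. Let $M_0$ be their sum. Conditions (i) and (ii) are clear for $M_0$. The algebra $\End_{\mathbb{F}_pG}(M_0)$ has global dimension at most $2$ \cite{Aus}, so it is smooth over $\mathbb{F}_p$. We take $M=M_0\ot k$.
\end{proof}

From now on $M$ is admissible, and for $G=\SG_n$ it is the module of the first point. We put
\[ \PP=\D(E). \]
This is the category of additive presheaves of spectra on $\add(M)$. Day convolution extends the tensor product of $\add(M)$ to a $k$-linear symmetric monoidal structure on $\PP$, which commutes with colimits in each variable. The compact objects of $\PP$ are the bounded complexes of objects of $\add(M)$, up to homotopy, with their usual tensor product. In particular the unit $\one=k$ is compact, and an object is compact if and only if it is dualizable. Note that an exact sequence of $kG$-modules need not give an exact triangle in $\PP$.

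For $G=\SG_n$, an $E$-module $F$ is the same thing as a strict polynomial functor of degree $n$ (see \cite{Kra}). Its value on a free module $W$ of finite rank is the value of the presheaf $F$ on $(W^\vee)^{\ot n}$. The unit is the functor $\Gamma^nW=(W^{\ot n})^{\SG_n}$. For $V$ free of finite rank, the object $V^{\ot n}$ has dual $(V^\vee)^{\ot n}$, whence:
\begin{equation}\label{param}
(F\ot V^{\ot n})(W)=F(W\ot V).
\end{equation}

\subsection{The power functor}

Let $\D(k)_{\geq0}$ be the category of complexes in non-negative homological degrees. As a symmetric monoidal category, it is freely generated under sifted colimits by the free modules of finite rank \cite[4.8.1 and 7.2.2]{HA}. The functor $V\mapsto V^{\ot n}\in\add(M)$ is not additive, but it is symmetric monoidal. It therefore extends to a symmetric monoidal functor
\[ N:\D(k)_{\geq0}\to\PP \]
which preserves sifted colimits, that is, filtered colimits and geometric realizations.

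The next lemma is a form of the d\'ecalage isomorphism of Quillen and Bousfield. It is also at the heart of Koszul duality for strict polynomial functors \cite{Kra,Tou}.

\begin{lem}\label{inv}
The object $N(k[1])$ is invertible in $\PP$.
\end{lem}

\begin{proof}
By condition (i), restriction from $\SG_n$ to $G$ gives a symmetric monoidal functor between the corresponding categories $\PP$. It preserves colimits and commutes with $N$. We may thus assume $G=\SG_n$.

Let $V_\bullet$ be the reduced chains of the simplicial circle. We have $V_m=k^m$, and the realization of $V_\bullet$ is $k[1]$. By (\ref{param}), the object $\Lambda^n\ot N(k[1])$ is the realization of the simplicial strict polynomial functor
\[ W\mapsto\Lambda^n(W\ot V_\bullet). \]
Since $\Lambda(W^{\oplus m})=\Lambda(W)^{\ot m}$, this is the part of weight $n$ in the bar construction computing $\mathrm{Tor}^{\Lambda(W)}(k,k)$. The exterior algebra is Koszul, so the homology sits in degree $n$, where it equals
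\[ \bigcap_{i=1}^{n-1}\ker\left(W^{\ot n}\to W^{\ot i-1}\ot\Lambda^2W\ot W^{\ot n-i-1}\right)=\Gamma^nW. \]
Hence $\Lambda^n\ot N(k[1])\simeq\one[n]$.
\end{proof}

We use the following case of \cite[Lemma 4.1]{BH}:

\begin{prop}[Bachmann--Hoyois]\label{bh}
Let $\mathcal{C}$ be a compactly generated symmetric monoidal $\infty$-category, whose tensor product preserves compact objects and preserves colimits in each variable. Let $L$ be a compact object such that the cyclic permutation of $L^{\ot3}$ is homotopic to the identity. Let $\mathcal{E}$ be a symmetric monoidal $\infty$-category with sifted colimits, preserved by the tensor product in each variable.

Then any symmetric monoidal functor $\mathcal{C}\to\mathcal{E}$ which preserves sifted colimits and sends $L$ to an invertible object extends to a symmetric monoidal functor $\mathcal{C}[L^{-1}]\to\mathcal{E}$ which preserves sifted colimits.
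\end{prop}

Take $\mathcal{C}=\D(k)_{\geq0}$ and $L=k[1]$, so that $\mathcal{C}[L^{-1}]=\D(k)$. A $3$-cycle is even, hence acts trivially on $L^{\ot3}$. Thanks to Lemma \ref{inv}, we obtain:

\begin{cor}\label{N}
There is a symmetric monoidal functor $N:\D(k)\to\PP$ which preserves sifted colimits and extends $V\mapsto V^{\ot n}$ on free modules of finite rank.
\end{cor}

Such a functor takes algebras to algebras and bimodules to bimodules. A relative tensor product is the realization of a bar construction, so that:
\begin{equation}\label{rel}
N(K\ot_AK')\simeq NK\ot_{NA}NK'.
\end{equation}
It follows that $N$ takes a pair of dual bimodules, with its evaluation and coevaluation, to a pair of dual bimodules.

\subsection{Some permanence properties}

Let $A$ be a DG algebra over $k$. The category $\Mod_{NA}(\PP)$ of right $NA$-modules in $\PP$ has the compact generator $M\ot NA$. We denote its endomorphism algebra by $S(A)$. Thus:
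\[ S(A)=\RHom_\PP(M,M\ot NA),\qquad \Mod_{NA}(\PP)\simeq\D(S(A)), \]
and the equivalence is compatible with extension of scalars in $A$.

Suppose that $A$ is an ordinary flat algebra. As a module, it is a filtered colimit of free modules $V$ of finite rank, and each $M\ot V^{\ot n}$ lies in $\add(M)$. So $S(A)$ is the ordinary algebra
\begin{equation}\label{ordinary}
S(A)=\left(\End_k(M)\ot A^{\ot n}\right)^G.
\end{equation}

\begin{theo}\label{perm}
Let $A$ and $A'$ be DG algebras over $k$.
\begin{enumerate}
\item If $A$ is proper, so is $S(A)$.
\item If $A$ is smooth, so is $S(A)$.
\item A fully faithful functor $\Perf(A)\to\Perf(A')$ induces a fully faithful functor $\Perf(S(A))\to\Perf(S(A'))$.
\end{enumerate}
\end{theo}

\begin{proof}
We write $B=NA$.

1. The complex $A$ is dualizable in $\D(k)$. So $B$ is dualizable in $\PP$, and $M\ot B$ is a perfect $E$-module. Since $E$ is proper, $S(A)$ is a perfect complex over $k$.

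\medskip

2. Consider the $k$-linear colimit-preserving endofunctors of the derived category of a DG algebra. Call such a functor \emph{finite} if it lies in the thick subcategory generated by the functors $\RHom(P,-)\ot_kP'$, with $P$ and $P'$ compact. Finite functors correspond to perfect bimodules, so the algebra is smooth exactly when the identity is finite.

By (iii), the identity of $\PP$ is finite. For $Q\in\PP$ compact, the functor $-\ot Q$ preserves compact objects. Composing it with the identity, we see that it is finite too. Let $u:\Mod_B(\PP)\to\PP$ be the forgetful functor and $f=-\ot B$ its left adjoint. The functor $f$ preserves compact objects and
\[ f\circ\left(\RHom(P,-)\ot_kP'\right)\circ u=\RHom(fP,-)\ot_kfP'. \]
As a consequence, the endofunctor
\[ f\circ(-\ot Q)\circ u=-\ot_B(B\ot Q\ot B) \]
of $\Mod_B(\PP)$ is finite.

Now $A$ is smooth, which means that it is a dualizable $A^e$-module. By (\ref{rel}), $B$ is a dualizable $B^e$-module. If $B^!$ is its dual, we have
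\[ \RHom_{B^e}(B,-)=\RHom_\PP(\one,-\ot_{B^e}B^!). \]
As $\one$ is compact, $B$ is a compact $B^e$-module. It therefore belongs to the thick subcategory generated by the free bimodules $B\ot Q\ot B$, with $Q$ compact. So the identity $-\ot_BB$ is finite, and $S(A)$ is smooth.

\medskip

3. The given functor is $-\ot_AK$, for an $A$-$A'$-bimodule $K$ which is perfect over $A'$. Let $K^\vee$ be its $A'$-dual. Full faithfulness says that the coevaluation $A\to K\ot_{A'}K^\vee$ is an isomorphism. We apply $N$ and use (\ref{rel}). The functor $-\ot_{NA}NK$ has the right adjoint $-\ot_{NA'}N(K^\vee)$, and the unit of this adjunction is an isomorphism. So it is fully faithful. It preserves compact objects because its right adjoint preserves colimits.
\end{proof}

\section{Proof of the main theorem}

The ring $k$ is again a field of characteristic $p$. The group $G$ is as in Theorem \ref{main}, and $M$ is given by Lemma \ref{examples}.

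\subsection{First reductions}

Let $X\subset\mathbb{P}^r$ be a quasi-projective scheme, and let $q:X^n\to Z=X^n/G$ be the quotient map. The vector bundle $\cV=\bigoplus_{i=0}^r\OO_X(i)$ is a compact generator of $\DQ(X)$. We put
\[ A=\mathrm{R}\Gamma(X,\cEnd(\cV)), \]
so that $\DQ(X)\simeq\D(A)$ and $\Perf(X)\simeq\Perf(A)$. We also consider two coherent sheaves of algebras on $Z$, in which the invariants are not derived:
\[ \cA=\left(\End_k(M)\ot q_*\cEnd(\cV^{\boxtimes n})\right)^G,\qquad \cS=\left(\End_k(M)\ot q_*\OO_{X^n}\right)^G. \]
The link between section 2 and geometry is the following:

\begin{prop}\label{key}
There is an equivalence $\D(S(A))\simeq\DQ(Z,\cA)$.
\end{prop}

We postpone its proof to the next subsection, and first draw the consequences.

\begin{proof}[Proof of Theorem \ref{main}]
The trivial bundle $k\ot\OO_X^{\boxtimes n}$ is an equivariant direct summand of $M\ot\cV^{\boxtimes n}$. Let $\varepsilon$ be the corresponding idempotent section of $\cA$. We have
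\[ \varepsilon\cA\varepsilon=(q_*\OO_{X^n})^G=\OO_Z. \]
The functor $\DQ(Z)\to\DQ(Z,\cA)$ which sends $F$ to $F\ot_{\OO_Z}\varepsilon\cA$ has the right adjoint $H\mapsto H\varepsilon$, and the unit is an isomorphism by the above formula. It is thus fully faithful, and it preserves compact objects. By Proposition \ref{key}, we get an embedding $\Perf(Z)\hookrightarrow\Perf(S(A))$.

Let $\Perf(A)\simeq\Perf(X)\hookrightarrow\Perf(A')$ be a categorical resolution. By Theorem \ref{perm}, the algebra $S(A')$ is smooth and proper, and we have fully faithful functors
\[ \Perf(Z)\hookrightarrow\Perf(S(A))\hookrightarrow\Perf(S(A')). \qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary \ref{sylow}]
The permutation group $P$ is a product of iterated wreath products of the cyclic group $C_p$. Hence $X^n/P$ is a product of schemes obtained from $X$ by repeating the operation $W\mapsto W^p/C_p$. Each factor has a categorical resolution by Theorem \ref{main}, and the tensor product of these resolves the product.
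\end{proof}

\begin{proof}[Proof of the first point of Theorem \ref{ncr}]
We take $X=Y$. The affine schemes $U^n/G$, for $U\subset Y$ affine open, cover $Z$. By (\ref{ordinary}), we have
\[ \Gamma(U^n/G,\cS)=S(\OO(U)). \]
This algebra is smooth by Theorem \ref{perm}, so it has finite global dimension.

Put $\cM=(M\ot q_*\OO_{Y^n})^G$. For $G=\SG_n$, this is the sheaf described in the second point of the theorem. Both $\cM$ and $\cS$ are reflexive, being kernels of maps between reflexive sheaves on the normal variety $Z$. Let $Z^\circ\subset Z$ be the image of the locus where $G$ acts freely. Its complement has codimension at least $d\geq2$. By Galois descent, $\cM$ is locally free on $Z^\circ$ and the natural map $\cS\to\cEnd(\cM)$ is an isomorphism there. It is therefore an isomorphism, and $\cS$ is a non-commutative resolution.

We have $\cS=\varepsilon'\cA\varepsilon'$, where $\varepsilon'$ is the projector onto $M\ot\OO_Y^{\boxtimes n}$. Any $n$ points of $Y$ lie in an affine open set $U$ on which $\cV$ is free. Over $U^n$, the equivariant bundle $M\ot\cV^{\boxtimes n}$ then comes from the module $M\ot(k^{r+1})^{\ot n}$, which belongs to $\add(M)$. It follows that $\cA\varepsilon'\cA=\cA$, so that $\cS$ and $\cA$ are Morita equivalent. Proposition \ref{key} gives
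\[ \DQ(Z,\cS)\simeq\D(S(A)). \]
The compact objects on the left are the locally perfect complexes, that is, the objects of $\DB(\mathrm{coh}\,\cS)$. If $Y$ is projective, then $A$ is smooth and proper, and so is $S(A)$. We have already embedded $\Perf(Z)$ in $\Perf(S(A))$.
\end{proof}

The remaining assertions of Theorem \ref{ncr} are proved in Appendix A.

\subsection{The key proposition}

As $X$ is quasi-projective, the sets $U^n$ with $U$ affine open cover $X^n$. We extract a finite subcover. This gives affine open sets $U_1,\dots,U_m$ such that \emph{any $n$ points of $X$ lie in one of the $U_i$}. For $I\subset\{1,\dots,m\}$, we put
\[ U_I=\bigcap_{i\in I}U_i,\qquad A_I=\mathrm{R}\Gamma(U_I,\cEnd(\cV)),\qquad B_I=N(A_I), \]
with $U_\emptyset=X$. We write $B=B_\emptyset=NA$. The cube $I\mapsto A_I$ is cartesian, which means that $A$ is the limit of the $A_I$ for $I\neq\emptyset$. The functor $N$ is not exact, and does not preserve cartesian cubes in general. It does preserve this one, because of the choice of the cover.

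\begin{lem}\label{cube}
The cube $I\mapsto B_I$ is cartesian in $\PP$.
\end{lem}

\begin{proof}
For $x\in X$, let $T(x)=\{i\mid x\in U_i\}$. We say that a subset of $\{1,\dots,m\}$ is \emph{large} if it is of the form $T(x)$. Any $n$ large subsets have a common element.

For any subset $T$, let $\delta_T$ be the cube of vector spaces with $\delta_T(I)=k$ if $I\subset T$ and $\delta_T(I)=0$ otherwise, the maps between non-zero terms being identities. If $T$ contains an element $i$, all the edges $\delta_T(I)\to\delta_T(I\cup\{i\})$ are isomorphisms. So $\delta_T$ is cartesian as soon as $T\neq\emptyset$.

\medskip
\noindent\textbf{Step 1: A resolution of the cube $A_\bullet$.}
\medskip

We forget the multiplications, and see $A_\bullet$ as a bounded complex of representations of the poset of subsets of $\{1,\dots,m\}$. The incidence algebra of this poset is finite-dimensional and has finite global dimension. Its indecomposable injective modules are the $\delta_T$, and the socle of $\delta_T$ is the simple module $\sigma_T$ supported at $T$. So $A_\bullet$ has a bounded minimal injective resolution $J$, and the multiplicity of $\delta_T$ in $J^j$ is the dimension of $\Ext^j(\sigma_T,A_\bullet)$.

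The Koszul resolution of $\sigma_T$ shows that $\RHom(\sigma_T,A_\bullet)$ is the total fiber of the subcube $(A_I)_{I\supset T}$. By Mayer--Vietoris, it is the fiber of the restriction map
\[ \mathrm{R}\Gamma\big(U_T,\cEnd(\cV)\big)\to\mathrm{R}\Gamma\Big(U_T\cap\bigcup_{i\notin T}U_i,\ \cEnd(\cV)\Big). \]
If $T$ is not large, these two open sets are equal and the fiber vanishes. Hence the terms of $J$ are direct sums of cubes $\delta_T$ with $T$ large.

\medskip
\noindent\textbf{Step 2: The case of a direct sum.}
\medskip

Let $C=\bigoplus_{b\in\Omega}\delta_{T_b}$, with all the $T_b$ large. We claim that $N(C)$ is cartesian. Since $N$ preserves filtered colimits, we may assume that $\Omega$ is finite. The space $C(I)^{\ot n}$ has a basis indexed by the $(b_1,\dots,b_n)\in\Omega^n$ such that $I\subset T_{b_1}\cap\dots\cap T_{b_n}$. This intersection only depends on the $G$-orbit $o$ of $(b_1,\dots,b_n)$, and we denote it by $T_o$. We get an isomorphism of cubes in $\add(M)$:
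\[ N(C)=\bigoplus_{o\in\Omega^n/G}k[o]\ot\delta_{T_o}. \]
No $T_o$ is empty, which proves the claim.

\medskip
\noindent\textbf{Step 3: Conclusion.}
\medskip

Choose $a\geq0$ such that $J[a]$ lies in non-negative homological degrees. By the Dold--Kan correspondence, $A_\bullet[a]$ is the realization of a simplicial cube whose terms are of the form considered in Step 2. The functor $N$ preserves realizations, and in a stable category a colimit of cartesian cubes is cartesian. So the cube
\[ N(A_\bullet[a])=B_\bullet\ot N(k[1])^{\ot a} \]
is cartesian. As $N(k[1])$ is invertible, $B_\bullet$ is cartesian as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
The restriction of $\cV$ generates $\DQ(U_I)$, so that $\D(A_I)\simeq\DQ(U_I)$. Extension and restriction of scalars along $A\to A_I$ correspond to pull-back and push-forward along $U_I\subset X$. Base change for open immersions then shows that the multiplication $A_I\ot_AA_{I'}\to A_{I\cup I'}$ is an isomorphism. By (\ref{rel}), we find:
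\begin{equation}\label{idem}
B_I\ot_BB_{I'}\simeq B_{I\cup I'}.
\end{equation}

Consider the functor given by extension of scalars:
\[ \Mod_B(\PP)\to\lim_{I\neq\emptyset}\Mod_{B_I}(\PP). \]
Its right adjoint sends a compatible system $(H_I)$ to $\lim H_I$. This limit is finite, so it commutes with tensor products. The unit $H\to\lim H\ot_BB_I$ is an isomorphism by Lemma \ref{cube}. As for the counit, fix $I'\neq\emptyset$. By (\ref{idem}), we have
\[ \Big(\lim_{I\neq\emptyset}H_I\Big)\ot_BB_{I'}\simeq\lim_{I\neq\emptyset}H_I\ot_{B_I}B_{I\cup I'}\simeq\lim_{I\neq\emptyset}H_{I\cup I'}\simeq H_{I'}. \]
The last isomorphism holds because the edges of the cube $I\mapsto H_{I\cup I'}$ in the direction of an element of $I'$ are identities. Our functor is thus an equivalence.

For $I\neq\emptyset$, the scheme $U_I$ is affine and $A_I$ is an ordinary algebra. Formula (\ref{ordinary}) gives $S(A_I)=\Gamma(U_I^n/G,\cA)$, functorially in $I$. The $U_i^n/G$ form an affine open cover of $Z$, whose intersections are the $U_I^n/G$. By Zariski descent, we conclude that
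\[ \D(S(A))\simeq\lim_{I\neq\emptyset}\D\left(\Gamma(U_I^n/G,\cA)\right)\simeq\DQ(Z,\cA). \qedhere \]
\end{proof}

\section{Conclusion}

The hypothesis on $G$ was only used to find an admissible module. The proofs of Theorem \ref{main} and of the first point of Theorem \ref{ncr} apply to any permutation group which has one.

\begin{quest}
Which subgroups of $\SG_n$ have an admissible module? Does $Y^n/G$ have a non-commutative resolution for every $G\subset\SG_n$?
\end{quest}

For a general action of a finite group on a smooth variety, our method gives nothing, even if the group has order $p$. What makes it work for $Y^n$ is that the diagonal of $Y^n$ is the $n$-th power of the diagonal of $Y$.

\bigskip

When $Y$ is a surface, we now have two resolutions of $\Sym^nY$ in every characteristic: the Hilbert scheme $Y^{[n]}$ and the sheaf $\cS$. If $n!$ is invertible, $\cS$ is Morita equivalent to the skew group algebra. In characteristic zero, the two resolutions are thus derived equivalent by \cite{BKR} and \cite{Hai}. For $p\leq n$, the equivariant derived category cannot be equivalent to $\DB(Y^{[n]})$, and Theorem \ref{ncr} suggests a replacement.

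\begin{quest}
Let $Y$ be a smooth quasi-projective surface. Is there an equivalence $\DB(Y^{[n]})\simeq\DB(\mathrm{coh}\,\cS)$ for all $n$ and all $p$?
\end{quest}

\appendix

\section{Crepancy and global dimension}

Here $G=\SG_n$ and $Y$ is smooth of dimension $d\geq2$. Over $Z^\circ$, the sheaf $\cS$ is locally a matrix algebra on a smooth variety of dimension $nd$. So its global dimension is at least $nd$. It remains to prove the opposite inequality, and crepancy for $d=2$.

\subsection{The case of surfaces}

We first reduce to affine space.

\begin{lem}\label{local}
If one of the following properties holds for $\mathbb{A}^d$ over an algebraic closure of $k$, then it holds for $Y$:
\begin{itemize}
\item $\cS$ is a maximal Cohen--Macaulay $\OO_Z$-module,
\item $\cS$ has global dimension at most $nd$.
\end{itemize}
\end{lem}

\begin{proof}
Invariants commute with flat base change. Both properties descend from the algebraic closure, and can be tested there on the completed stalks at closed points. The completed stalk of $\cS$ at $z=\sum n_iy_i$ is $(\End_k(M)\ot\widehat{\OO})^G$, where $\widehat{\OO}$ is the completion of $\OO_{Y^n}$ along $q^{-1}(z)$. Formal coordinates at the points $y_i$ identify $\widehat{\OO}$ equivariantly with the same ring for a cycle on $\mathbb{A}^d$ with multiplicities $n_i$.
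\end{proof}

We need one half of the main theorem of \cite{BM}:

\begin{theo}[Blum-Smith--Marques]\label{cm}
Let $H$ be a group of permutations of the variables of a polynomial ring $R$ over any field. If $H$ is generated by transpositions, double transpositions and $3$-cycles, then $R^H$ is Cohen--Macaulay.
\end{theo}

\begin{prop}\label{surf}
If $d=2$, the resolution $\cS$ is crepant and has global dimension $2n$.
\end{prop}

\begin{proof}
The module $\End_k(M)=M^\vee\ot M$ is a sum of modules $k[\SG_n/\SG_\lambda]$. So for $Y=\mathbb{A}^2$, the algebra $\Gamma(Z,\cS)$ is, as a module, a sum of rings
\[ k[x_1,y_1,\dots,x_n,y_n]^{\SG_\lambda}. \]
A transposition of $\SG_\lambda$ acts on these $2n$ variables as a double transposition. By Theorem \ref{cm} and Lemma \ref{local}, the sheaf $\cS$ is maximal Cohen--Macaulay for every smooth surface $Y$. The same holds for its direct summand $\OO_Z$.

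Any $n$ points of $Y$ lie in an affine open set $U$ which carries a nowhere vanishing $2$-form $\eta$. The form $\eta^{\boxtimes n}$ is $\SG_n$-invariant, since $\eta$ has even degree. It trivializes the reflexive sheaf $\omega_Z$ on $Z^\circ\cap(U^n/G)$, hence on $U^n/G$. So $Z$ is Gorenstein, and $\cS$ is crepant.

Let $\mathrm{Spec}\,R\subset Z$ be an affine open set and $\Lambda$ the algebra of sections of $\cS$ over it. The trace pairing of $\cEnd(\cM)$ is perfect on $Z^\circ$. By reflexivity, it identifies the bimodule $\Lambda$ with $\mathrm{Hom}_R(\Lambda,R)$, which equals $\RHom_R(\Lambda,R)$ by what we have just proved. For every finitely generated $\Lambda$-module $L$, we deduce:
\[ \Ext^j_\Lambda(L,\Lambda)=\Ext^j_R(L,R)=0\qquad\text{for }j>2n. \]
If $L\neq0$, its projective dimension $g$ is finite by the first point of Theorem \ref{ncr}, and then $\Ext^g_\Lambda(L,\Lambda)\neq0$. Thus $g\leq2n$.
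\end{proof}

\subsection{Higher dimensions}

For $d\geq3$ the sheaf $\cS$ need not be Cohen--Macaulay, so the above argument is not available. We use the functor $N$ to come back to surfaces.

\begin{prop}
For all $d\geq2$, the global dimension of $\cS$ is $nd$.
\end{prop}

\begin{proof}
By Lemma \ref{local}, it is enough to bound the global dimension of $\Lambda_d=S(R_d)$, where $R_d=k[x_1,\dots,x_d]$. This is a noetherian, non-negatively graded algebra, whose part of degree zero is $E$. By \cite{Eil}, its global dimension is the largest $j$ such that $\Ext^j_{\Lambda_d}(L,L')\neq0$ for some simple $E$-modules $L$ and $L'$.

As an object of $\Mod_{NR_d}(\PP)$, the module $L$ is $L\ot\one$, where $NR_d$ acts on $\one=Nk$ through the augmentation. We have $k\ot_{R_d}k\simeq(k\oplus k[1])^{\ot d}$ in $\D(k)$. Put $Q=N(k\oplus k[1])$. By adjunction and (\ref{rel}):
\begin{equation}\label{ext}
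\RHom_{\Lambda_d}(L,L')=\RHom_\PP\left(L\ot(\one\ot_{NR_d}\one),L'\right)=\RHom_\PP(L\ot Q^{\ot d},L').
\end{equation}
The complex $k\oplus k[1]$ is the realization of the chains of the simplicial circle $S^1$. So $Q$ is the normalized chain complex of $(S^1)^n$. It is a complex of objects of $\add(M)$, placed in homological degrees $0,\dots,n$.

The object $L\ot Q^{\ot2}$ is a perfect complex of $E$-modules. By Proposition \ref{surf} and (\ref{ext}), it has no $\Ext$ of degree greater than $2n$ with any simple module. Its minimal projective model is therefore a complex of objects of $\add(M)$ in homological degrees at most $2n$. Tensoring $d-2$ more times with $Q$, we represent $L\ot Q^{\ot d}$ by such a complex in homological degrees at most
\[ 2n+(d-2)n=nd. \]
The objects of $\add(M)$ are projective $E$-modules, so (\ref{ext}) gives $\Ext^j_{\Lambda_d}(L,L')=0$ for $j>nd$.
\end{proof}

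This completes the proof of Theorem \ref{ncr}.

\end{document}
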